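\documentclass{amsart}
\usepackage{geometry,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\title{Complete $\mathcal{L}_{\omega_1,\omega}$-Sentences with Prescribed Spectra of Maximal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{question}[Thm]{Open Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\lomegaone}{\ensuremath{\mathcal{L}_{\omega_1,\omega}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\MM}{\operatorname{MM}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Mr}{\mathfrak{M}}
\newcommand{\res}{{\restriction}}

\begin{document}

\begin{abstract}
Baldwin and Souldatos used homogeneously characterizable cardinals to build complete $\lomegaone$-sentences with maximal models in more than one cardinality. We prove in ZFC that completeness imposes no restriction above $\aleph_0$: for every $\lomegaone$-sentence with an infinite model there is a complete one with models in the same infinite cardinalities and maximal models in the same uncountable cardinalities. We also identify the classes of uncountable cardinals that arise from maximal models. They are exactly the $\Sigma^1_2$ classes consisting of cardinals $\kappa$ for which $\omega^\kappa$ has a closed discrete subset of size $\kappa$. Along the way we show that every uncountable characterizable cardinal is homogeneously characterizable.
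\end{abstract}
\maketitle

A sentence of $\lomegaone$ is \emph{complete} if it has exactly one countable model up to isomorphism. It \emph{characterizes} $\kappa$ if it has a model of size $\kappa$ and none of size $\kappa^+$. Behavior that is easy to arrange with an arbitrary sentence has usually needed a separate and harder construction for a complete one. Knight \cite{Knight} characterized $\aleph_1$ by a complete sentence, and Hjorth \cite{Hjorth} did so for each $\aleph_\alpha$ with $\alpha<\omega_1$. Incomplete sentences with maximal models in several cardinalities appear in \cite{BKS} and \cite{SS}. Baldwin and Souldatos \cite{BS} found complete sentences with maximal models in $\kappa$ and in one of $\kappa^+$, $\kappa^\omega$, $2^\kappa$, provided $\kappa$ is homogeneously characterizable. The strongest later result known to us is that of Baldwin and Shelah \cite{BSh1,BSh2}: one complete sentence has maximal models cofinally below the first measurable cardinal.

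Here we replace such examples by a general transfer. Our main result, Theorem~\ref{main}, says that every sentence has a complete counterpart with models in the same infinite cardinalities and maximal models in the same uncountable cardinalities. Theorem~\ref{classify} then says exactly which classes of cardinals occur. These results contain the existence theorems just quoted and answer questions from \cite{BS,SS,Soul1,Soul2}.

We use several known ideas. Amalgamating finite structures by making all new tuples dependent comes from Laskowski and Shelah \cite{LSh} and was developed in \cite{BKL}. Obtaining absolute indiscernibles as the range of a generic projection, and attaching other structures along them, comes from \cite{Hjorth,BFKL,BS}. Lemma~\ref{read} rests on the proof of Kuratowski's free set theorem \cite{Kur}. What we add is a way to store an arbitrary model, undefinably, in a model of a complete sentence, together with the data needed to extend it.

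\textbf{Structure of the paper}:

Section~\ref{general} gives the construction. It matches the given sentence in every cardinal from $\aleph_2$ on, but it always produces a maximal model in $\aleph_1$.

Section~\ref{remove} removes that model when it is not wanted, and proves the main theorem.

Section~\ref{prescribed} classifies the spectra of maximal models and gives examples. For instance, there is a complete sentence whose maximal models all have size $\beth_{\omega_1}$, and one that has arbitrarily large models but has a maximal model if and only if $2^{\aleph_0}=\aleph_2$.

\section{The general construction}\label{general}

We associate with a sentence $\psi$ a complete sentence $\widehat\psi$ whose models of size at least $\aleph_2$ encode models of $\psi$. The encoding cannot be by formulas, since a model of $\psi$ may realize uncountably many types. Instead, finite sets carry \emph{reports}, which are finite and possibly false descriptions of the encoded model. The truth is recovered from the reports of sets in general position.

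We first fix our conventions.

\begin{Not}\label{conv}
Vocabularies are countable, and we consider only infinite models of a sentence. A sentence is \emph{basic} if its vocabulary is relational ($0$-ary symbols are allowed) and it is a countable conjunction of axioms
\[
\forall \bar x\ \bigvee_{m<\omega}\exists \bar y_m\ \theta_m(\bar x,\bar y_m),
\]
where each $\theta_m$ is a finite conjunction of literals. A model of a basic sentence is \emph{maximal} if it is not a proper substructure of another model.

For any other sentence, maximality refers to $F$-elementary extensions, where $F$ is a fixed countable fragment containing the sentence. Naming each formula of $F$ by a new predicate gives a basic sentence with the same models and turns $\prec_F$ into $\subseteq$. So we may always assume that a given sentence is basic.

We write $\Spec(\psi)$ for the class of cardinalities of models of $\psi$, and $\MM(\psi)$ for the class of \emph{uncountable} cardinalities of maximal models of $\psi$.

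The complete sentences we build are \emph{model complete}: every inclusion between their models is $\lomegaone$-elementary. For them, maximality means the same thing for substructure and for every fragment.
\end{Not}

\begin{Fact}\label{basicfacts}
\begin{enumerate}
\item If $\kappa\notin\MM(\psi)$ is uncountable, then each model $M$ of $\psi$ of size $\kappa$ has an extension of size $\kappa^+$, and an extension $M'$ with $|M'|=|M'\setminus M|=\kappa$.
\item Suppose that whenever $N\subseteq N'$ are countable models of $\phi$, each finite subset of $N$ is fixed pointwise by some isomorphism $N\to N'$. Then $\phi$ is model complete.
\end{enumerate}
\end{Fact}

For (1), form a continuous chain of length $\kappa^+$ of proper extensions of size $\kappa$. For (2), a failure of elementarity would reflect to a countable elementary substructure of the pair $(N',N)$, for a large enough fragment.

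\begin{Def}[\cite{BS}]
An infinite subset of a countable structure is a set of \emph{absolute indiscernibles} if all its permutations extend to automorphisms. A complete sentence \emph{homogeneously characterizes} $\kappa$ if it characterizes $\kappa$ and, for some unary predicate $P$, the set $P$ is absolutely indiscernible in the countable model and some maximal model $N$ has $|N|=|P^N|=\kappa$.
\end{Def}

Until the end of the proof of Theorem~\ref{hat}, fix a satisfiable basic sentence $\psi$ in a vocabulary $\tau$. We assume $\psi$ says that certain unary predicates $U_0,\dots,U_n$ partition the universe into infinite sets. Any sentence meets this assumption with $n=0$ once its universe is named. List the axioms of $\psi$ as $\alpha_j$, $j<\omega$, and include among them $\forall\bar x\,(R\bar x\vee\neg R\bar x)$ for each $R\in\tau$. A set of literals with parameters \emph{fulfils} the axiom displayed in Notation~\ref{conv} \emph{at} $\bar u$ if it contains all conjuncts of some $\theta_m(\bar u,\bar v)$.

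\begin{Def}
Let $U$ and $Y$ be disjoint sets.
\begin{enumerate}
\item A \emph{chart} on $S\subseteq Y$ is a triple $\rho=(b,e,d)$. Here $b\colon S\to[Y]^{<\omega}$, $e\colon S\to U$, and $d$ assigns to each nonempty finite $t\subseteq S$ a finite set of $\tau$-literals with parameters in $U$. We write $\rho\res S'$ for the restriction to $S'\subseteq S$, and $b[t]=\bigcup_{z\in t}b(z)$. A set $t\subseteq S$ is \emph{dominated} if $t\subseteq b(z)$ for some $z\in t$.
\item A \emph{frame} on $U\cup Y$ consists of a partition $U=U_0\cup\dots\cup U_n$, a map $\pi\colon Y\to U$, and, for each nonempty finite $t\subseteq Y$, a chart $r(t)$ on $t$, called the \emph{report} of $t$. We write $k(t)$ for the set $b[t]$ computed from the chart $r(t)$.
\item A \emph{subframe} is a subset, possibly empty, which with each nonempty finite $t\subseteq Y$ contains $\pi[t]$ and the finitely many elements occurring in $r(t)$. A frame is \emph{locally finite} if each finite subset lies in a finite subframe.
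\end{enumerate}
\end{Def}

Up to renaming elements there are only countably many reports. We regard a frame as a structure with predicates for $Y$, the $U_l$ and the graph of $\pi$, and with one relation for each possible shape of a report. This relation holds of an enumeration of $t$, followed by the other elements occurring in $r(t)$, when $r(t)$ has that shape. Then one frame is a substructure of another exactly when it is a subframe.

In the charts that matter, $b(z)$ will be the finite set over which $z$ was added, $e$ will bound the size of $Y$, and $d$ will list the diagram of a model of $\psi$.

\begin{Def}\label{correct}
Let $N$ be a frame. A chart $\rho=(b,e,d)$ on $S\subseteq Y^N$ is \emph{correct} if the following hold for all $z,z'\in S$ and all nonempty finite $t\subseteq S$.
\begin{enumerate}
\item[(C1)] $z\in b(z)$, and if $z'\in b(z)$ then $b(z')\subseteq b(z)$.
\item[(C2)] $e$ is one-to-one.
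\item[(C3)] $d(t)$ fulfils each $\alpha_j$ with $j<|t|$ at each tuple from $\pi[t]$. Among all the literals listed by $d$, none occurs together with its negation, and those involving equality or some $U_l$ are true in $N$.
\item[(C4)] $k(t)\subseteq b[t]$, and if $t$ is not dominated then $r(t)=\rho\res t$.
\end{enumerate}
\end{Def}

A chart is correct if and only if its restrictions to finite sets are. Correctness is unchanged on passing to a subframe that contains all elements occurring in the chart.

\begin{Def}\label{sound}
Let $N$ be a frame.
\begin{enumerate}
\item Let $s\subseteq Y$ be finite. A three-element set $J\subseteq Y\setminus s$ is \emph{free over} $s$ if $y\notin k((s\cup J)\setminus\{y\})$ for each $y\in J$.
\item $N$ is \emph{sound} if it is locally finite and, whenever $J$ is free over $s$, there is a correct chart $\rho$ on $s$ such that
\[
r(s_0\cup p)\res s_0=\rho\res s_0\qquad\text{for all } s_0\subseteq s \text{ and } p\in[J]^2 .
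\]
We write $\bK_0$ for the class of finite sound frames.
\item $N$ is \emph{rich} if it is sound, each $U_l^N$ is infinite, and the following holds. If $C$ is a finite subframe of $N$ and $C\subseteq D\in\bK_0$ with $U^D=U^C$, then $D$ embeds into $N$ over $C$.
\end{enumerate}
\end{Def}

The chart $\rho$ in (2) is necessarily $r(s\cup p)\res s$. Hence soundness passes to subframes and to unions of chains, and a frame is sound if and only if each finite subset lies in a subframe belonging to $\bK_0$. Since $\bK_0$ has countably many isomorphism types, the rich frames are the models of a sentence of $\lomegaone$. \emph{This sentence is $\widehat\psi$.} In a rich frame $\pi$ maps $Y$ onto $U$, as one sees by taking $C=\{u\}$ and $D=\{u,y\}$.

\begin{Lem}\label{amalg}
Suppose $B_1,B_2\in\bK_0$ and $B_1\cap B_2$ is a common subframe. Then some member of $\bK_0$ with universe $B_1\cup B_2$ has $B_1$ and $B_2$ as subframes.
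\end{Lem}

\begin{proof}
If $t$ is contained in neither $B_i$, give it any report with $k(t)=Y^{B_1}\cup Y^{B_2}$. If $s\cup J$ lies in one $B_i$, the condition for $s$ and $J$ is inherited. Otherwise $s\cup J$ contains some $z_1\notin B_1$ and $z_2\notin B_2$. Choose $y\in J\setminus\{z_1,z_2\}$. Then $y\in k((s\cup J)\setminus\{y\})$, so $J$ is not free over $s$.
\end{proof}

\begin{Lem}\label{bnf}
Let $N$ be a countable sound frame and $N'$ a rich frame. Let $g\colon U^N\to U^{N'}$ be an injection preserving each $U_l$, and let $f$ be an embedding of a finite subframe $C\subseteq N$ into $N'$ that agrees with $g$ on $U^C$. Then $f\cup g$ extends to an embedding of $N$ into $N'$. If both frames are countable and rich and $g$ is onto, then $f\cup g$ extends to an isomorphism.
\end{Lem}

\begin{proof}
Given $y\in N$, choose a finite subframe $D\supseteq C\cup\{y\}$. Then $C\cup U^D$ is a subframe and $f\cup(g\res U^D)$ embeds it into $N'$. By richness this embedding extends to $D$. Iterating gives the first claim, and going back and forth gives the second.
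\end{proof}

The next lemma is the key to the construction. A dominated set may have a false report. But in the presence of a correct chart, such reports never belong to a free triple unless the whole configuration is dominated.

\begin{Lem}\label{dichotomy}
Let $\rho=(b,e,d)$ be a correct chart on all of $Y^N$. Suppose $J$ is free over $s$ and $s\cup J$ is not dominated. Then $r(s_0\cup p)=\rho\res(s_0\cup p)$ for all $s_0\subseteq s$ and $p\in[J]^2$.
\end{Lem}

\begin{proof}
By (C4) it suffices to show that $s_0\cup p$ is not dominated. Suppose $s_0\cup p\subseteq b(z)$ with $z\in s_0\cup p$. Choose $y\in p\setminus\{z\}$ and let $t=(s\cup J)\setminus\{y\}$. Then $z\in t$ and $y\in b(z)$.

If $t$ is not dominated, then $k(t)=b[t]$ by (C4). So $y\in k(t)$, contrary to freeness. If $t\subseteq b(z')$ with $z'\in t$, then $y\in b(z)\subseteq b(z')$ by (C1). So $s\cup J$ is dominated, contrary to hypothesis.
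\end{proof}

\begin{Lem}\label{extend}
Let $N$ be a sound frame, possibly empty, with a correct chart $\rho=(b,e,d)$ on $Y^N$. Let $M$ be a model of $\psi$, disjoint from $Y^N$, such that $U_l^N\subseteq U_l^M$ for each $l$, the literals listed by $d$ are true in $M$, and $|M\setminus e[Y^N]|=|M|$.

Then $N$ extends to a rich frame $N'$ of size $|M|$ with $U_l^{N'}=U_l^M$ for each $l$. Moreover, $\rho$ extends to a correct chart on $Y^{N'}$ whose literals are true in $M$.
\end{Lem}

\begin{proof}
First add the remaining elements of $M$ to the sets $U_l^N$; this needs no new reports. We next show how to meet one instance $C\subseteq D$ of Definition~\ref{sound}(3). We may assume $D\cap N=C$.

We begin with an observation valid in any frame with a correct chart on all of $Y$. If $s\subseteq Y$ is finite, then $S=b[s]$ is finite, contains $s$, and satisfies $b[S]=S$, by (C1). By (C4), $k(t)\subseteq S$ for all $t\subseteq S$. So $S$ is the $Y$-part of a finite subframe. In particular, such a frame is locally finite.

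Apply this with $s=Y^C$ to get a finite subframe $C^+\supseteq C$, and amalgamate $D$ with $C^+$ by Lemma~\ref{amalg}. In this way we may assume $b[Y^C]=Y^C$.

Extend $\rho$ to $Y^N\cup Y^D$ as follows. For $z\in D\setminus C$, put $b(z)=Y^D$, and let the $e(z)$ be distinct elements of $M$ not yet used as values of $e$. For $t\not\subseteq N$, let $d(t)$ be a finite set of literals, true in $M$, that fulfils each $\alpha_j$ with $j<|t|$ at each tuple from $\pi[t]$. This is possible because $M\models\psi$. Make $N\cup D$ a frame by keeping the reports of $N$ and of $D$, and putting $r(t)=\rho\res t$ for all other $t$.

The extended chart is correct. (C1) holds because $b[Y^C]=Y^C$, and (C2) and (C3) hold by construction. For $t\subseteq N$, (C4) is unchanged. If $t\subseteq D$ and $t\not\subseteq N$, then $t$ is dominated and $k(t)\subseteq Y^D=b[t]$. For all other $t$, (C4) holds by the definition of $r(t)$.

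The new frame is sound. It is locally finite by the observation above. Let $J$ be free over $s$. If $s\cup J$ lies in $N$ or in $D$, the required condition is inherited. Otherwise $s\cup J$ is not dominated, because each $b(z)$ lies in $N$ or in $D$. By Lemma~\ref{dichotomy}, $\rho\res s$ is as required.

Now let $\kappa=|M|$. By (C2) the original frame has size at most $\kappa$. Split the initially unused elements of $M$ into $\omega$ sets of size $\kappa$, and proceed in $\omega$ rounds. In round $j$, list the at most $\kappa$ instances of Definition~\ref{sound}(3) over the current frame and meet them one at a time, taking values of $e$ from the $j$-th set and taking unions at limits. Before any step of the round, fewer than $\kappa$ elements of that set have been used. The final union is $N'$.
\end{proof}

Conversely, a large rich frame always has a correct chart, however it was built.

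\begin{Lem}\label{read}
\begin{enumerate}
\item If $N$ is rich and $|N|\ge\aleph_2$, there is a correct chart on $Y^N$.
\item Let $N\subseteq N'$ be frames with $Y^N$ uncountable. If $\rho$ and $\rho'$ are correct charts on $Y^N$ and $Y^{N'}$, then $\rho'$ extends $\rho$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Since $\pi$ is onto, $|Y|\ge\aleph_2$. Fix disjoint $Y_0,Y_1,Y_2\subseteq Y$ with $|Y_l|=\aleph_l$. The variable $y_l$ ranges over $Y_l$. Let $s\subseteq Y$ be finite.

Call $y_2$ \emph{good for} $s$ if it lies outside $s$ and outside $k(s\cup\{y_0,y_1\})$ for all $y_0,y_1$. Call $(y_1,y_2)$ \emph{good for} $s$ if $y_2$ is good, and $y_1$ lies outside $s$ and outside $k(s\cup\{y_0,y_2\})$ for all $y_0$. Then:
\begin{itemize}
\item all but at most $\aleph_1$ of the $y_2$ are good;
\item if $y_2$ is good, then $(y_1,y_2)$ is good for all but countably many $y_1$;
\item if $(y_1,y_2)$ is good, then $\{y_0,y_1,y_2\}$ is free over $s$ for all but finitely many $y_0$.
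\end{itemize}

Write $v(x,y)=r(s\cup\{x,y\})\res s$. By soundness, $v$ is constant on the three pairs from a triple that is free over $s$. Let $(y_1,y_2)$ and $(y_1',y_2')$ be good. Choose $y_1''$ so that $(y_1'',y_2)$ and $(y_1'',y_2')$ are good, and then $y_0$ forming a free triple with each of these four pairs. We get
\[
v(y_1,y_2)=v(y_0,y_2)=v(y_0,y_1'')=v(y_0,y_2')=v(y_1',y_2').
\]
So $v$ has a single value $\rho_s$ on good pairs.

Given $s_0\subseteq s$, choose a pair good for both sets and complete it to a triple free over $s$. Soundness shows that $\rho_s$ is correct and that $\rho_s\res s_0=\rho_{s_0}$. Hence the union of the $\rho_s$ is a correct chart on $Y$.

(2) Let $b,b'$ be the first components of $\rho,\rho'$. Fix a finite $s\subseteq Y^N$ and a countably infinite $Z\subseteq Y^N$. Choose $y_1\in Y^N$ outside $b[s\cup Z]\cup b'[s\cup Z]$, and then $y_0\in Z$ outside $b[s\cup\{y_1\}]\cup b'[s\cup\{y_1\}]$. The set $t=s\cup\{y_0,y_1\}$ is dominated in neither chart. So $\rho\res t=r(t)=\rho'\res t$.
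\end{proof}

\begin{Thm}\label{hat}
The sentence $\widehat\psi$ has the following properties.
\begin{enumerate}
\item It is complete and model complete. In its countable model, each permutation of $U$ that preserves the $U_l$ extends to an automorphism.
\item For each $M\models\psi$ there is $N\models\widehat\psi$ with $|N|=|M|$ and $U_l^N=U_l^M$ for all $l$.
\item For each $N\models\widehat\psi$ with $|N|\ge\aleph_2$ there is $M\models\psi$ with $|M|=|N|$ and $U_l^M=U_l^N$ for all $l$.
\item $\Spec(\widehat\psi)=\Spec(\psi)\cup\{\aleph_1\}$ and $\MM(\widehat\psi)=\MM(\psi)\cup\{\aleph_1\}$.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (2) is Lemma~\ref{extend} for the empty frame. So $\widehat\psi$ is satisfiable, and (1) follows from Lemma~\ref{bnf} and Fact~\ref{basicfacts}(2).

For (3), let $(b,e,d)$ be the correct chart on $Y^N$, which exists and is unique by Lemma~\ref{read}. Every finite subset of $U^N$ lies in $\pi[t]$ for arbitrarily large finite $t$. So by (C3) the literals listed by $d$ determine a $\tau$-structure $M(N)$ on $U^N$ in which they are all true. This structure satisfies each $\alpha_j$ and interprets the $U_l$ as $N$ does. By (C2), $|M(N)|=|N|$. We also note two consequences of Lemma~\ref{read}(2). If $N\subseteq N'$ then $M(N)\subseteq M(N')$. And if $N$ is obtained in (2) from a model $M$ of size at least $\aleph_2$, then $M(N)=M$.

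For (4), parts (2) and (3) show that the two spectra agree outside $\aleph_1$. Let $\kappa\ge\aleph_2$. Suppose $M\models\psi$ is maximal of size $\kappa$, and take $N$ with $M(N)=M$. Every extension $N'$ of $N$ has $M(N')=M$, and so has size $\kappa$. By Fact~\ref{basicfacts}(1), $\kappa\in\MM(\widehat\psi)$. Conversely, suppose $\kappa\notin\MM(\psi)$ and $N\models\widehat\psi$ has size $\kappa$. Extend $M(N)$ by $\kappa$ new elements to a model of $\psi$. Lemma~\ref{extend} then gives a proper extension of $N$.

It remains to find a maximal model in $\aleph_1$. Let $N$ be a countable rich frame, written as an increasing union of finite subframes $C_j$, with some $u\in U^{C_0}$. Add a new element $z$ to $Y$, with $\pi(z)=u$. For finite $t\subseteq Y^N$, let $j$ be least with $t\subseteq C_j$, and let $r(t\cup\{z\})$ be the chart whose components are constant with values $Y^{C_j}$, $u$ and $\emptyset$. Each $C_j\cup\{z\}$ is a subframe. Suppose $z\in s\cup J$. Choose distinct $y,y'\in J\setminus\{z\}$ so that $y$ lies in every $C_j$ containing $y'$. Then $y\in k((s\cup J)\setminus\{y\})$, so $J$ is not free over $s$. Thus $N\cup\{z\}$ is sound, and by Lemma~\ref{bnf} it extends to a countable rich frame.

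Iterating $\omega_1$ times gives a rich frame of size $\aleph_1$ with distinct elements $z_\xi$, $\xi<\omega_1$, such that the $e$-component of each report $r(\{z_\xi,z_\eta\})$ is constant. If it had a rich extension of size $\aleph_2$, that extension would have a correct chart. As the sets $b(z_\xi)$ are finite, some two-element set $\{z_\xi,z_\eta\}$ would not be dominated, and (C4) would contradict (C2). So $\aleph_1\in\MM(\widehat\psi)$ by Fact~\ref{basicfacts}(1).
\end{proof}

Already this removes the hypothesis of homogeneity from the theorems of \cite{BS}.

\begin{Cor}\label{homog}
If an uncountable cardinal $\kappa$ is characterized by some sentence of $\lomegaone$, complete or not, then $\kappa$ is homogeneously characterizable.
\end{Cor}

\begin{proof}
Apply Theorem~\ref{hat} with $n=0$. The sentence $\widehat\psi$ has no model in $\kappa^+$, and it has a model $N$ with $|N|=|U^N|=\kappa$. Extend $N$ to a maximal model.
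\end{proof}

The cardinal $\aleph_0$ is not homogeneously characterizable \cite{Hjorth}. Souldatos \cite{Soul1} conjectured that the same is true of every characterizable cardinal of cofinality $\omega$. Corollary~\ref{homog} refutes this, and shows that $\aleph_0$ is the only exception. Also, if $\kappa$ is characterizable then so is $2^\kappa$, by adding an extensional family of subsets. Hence the cardinals characterized by complete sentences are closed under $\kappa\mapsto2^\kappa$, which settles the case left open in \cite{Soul2}.

\section{Removing the maximal models in $\aleph_1$}\label{remove}

Fix a basic sentence $\psi$. We now build a second complete sentence $\widetilde\psi$, none of whose models of size $\aleph_1$ is maximal. Its models are organized along a linear order. Each point with at least $\aleph_2$ predecessors encodes a model of $\psi$ through the sizes of certain sets. Points with fewer predecessors encode nothing, so they do not obstruct end extensions.

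First replace each axiom of $\psi$ by $\forall\bar x\bigvee_m\theta_m(\bar x,\bar f_m(\bar x))$, with new function symbols $\bar f_m$, and call the result $\psi^*$. Every model of $\psi$ expands to a model of $\psi^*$. If $M\subseteq M'$ are models of $\psi$, then every such expansion of $M$ extends to one of $M'$. So $\psi^*$, with the substructure relation, has the same $\Spec$ and $\MM$ as $\psi$.

\begin{Def}\label{clause}
For an infinite set $A$, let $L(A)$ be the set of quantifier-free first order sentences in the vocabulary of $\psi^*$ with constants from $A$. A \emph{clause} is a subset of $L(A)$ of one of three kinds:
\begin{enumerate}
\item a finite set whose disjunction is logically valid;
\item $\{a\ne a'\}$, for distinct $a,a'\in A$;
\item $\{\theta_m(\bar t,\bar f_m(\bar t)):m<\omega\}$, for an axiom of $\psi^*$ and a tuple $\bar t$ of closed terms.
\end{enumerate}
A set $T\subseteq L(A)$ is a \emph{diagram} if it meets every clause and contains exactly one of $\sigma,\neg\sigma$ for each $\sigma\in L(A)$.
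\end{Def}

The true sentences in a model of $\psi^*$ containing $A$ form a diagram. Conversely, a diagram $T$ is finitely satisfiable, since otherwise the negations of finitely many of its members would form a clause disjoint from $T$. So $T$ has a model $M_T$ generated by the constants. These name distinct elements by (2), and $M_T\models\psi^*$ by (3). Thus $A\subseteq M_T$ and $|M_T|=|A|$.

Call a sequence $(\lambda_0,\dots,\lambda_n)$ of infinite cardinals \emph{balanced} if either all $\lambda_l\le\aleph_1$, or one of $\lambda_1,\dots,\lambda_n$ equals $\lambda_0$ and the others among them are at most $\aleph_1$.

\begin{Lem}\label{gadget}
For $n=1,2$ there is a sentence $\gamma_n$, of the form constructed in Section~\ref{general}, with the following properties. Disjoint sets $U_0,\dots,U_n$ are the corresponding predicates of some model of $\gamma_n$ if and only if their sizes are balanced. Every model $G$ of $\gamma_n$ has $|G|\le|U_0^G|+\aleph_1$.
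\end{Lem}

\begin{proof}
A set $X$ has size at most $\aleph_1$ if and only if there are functions $h_m$, $m<\omega$, such that $\forall x,y\in X\bigvee_m(h_m(x)=y\vee h_m(y)=x)$. Equality of sizes is witnessed by a bijection. So there is a basic sentence in whose models $(|U_0|,\dots,|U_n|)$ ranges over exactly the balanced sequences. Apply Theorem~\ref{hat} to it. Both assertions about a given model $G$ are trivial if $|G|\le\aleph_1$, and follow from Theorem~\ref{hat}(3) otherwise.
\end{proof}

\begin{Def}\label{tilde}
A model of $\widetilde\psi$ is the union of the following parts:
\begin{enumerate}
\item a dense linear order $(A,<)$ without endpoints, in which we write $A_{<i}=\{a:a<i\}$;
\item for each $i\in A$ and $\sigma\in L(A)$, an infinite set $W_{i,\sigma}$;
\item for each $i$ and $\sigma$, a model $G_{i,\sigma}$ of $\gamma_2$ with $(U_0,U_1,U_2)=(A_{<i},W_{i,\sigma},W_{i,\neg\sigma})$;
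\item for each $i$ and each clause $c$, a model $G_{i,c}$ of $\gamma_1$ with $(U_0,U_1)=(A_{<i},\bigcup_{\sigma\in c}W_{i,\sigma})$.
\end{enumerate}
The set $A$, the sets $W_{i,\sigma}$, and the $Y$-parts of the frames in (3) and (4) are pairwise disjoint.
\end{Def}

Each sentence or clause arises from one of countably many schemes by substituting the increasing enumeration $\bar a$ of the finitely many elements of $A$ occurring in it. For each scheme we use its own relation symbols, with extra argument places for $i$ and $\bar a$. In this vocabulary $\widetilde\psi$ is a sentence of $\lomegaone$.

Let $N\models\widetilde\psi$. By Lemma~\ref{gadget}, $|N|\le|A|+\aleph_1$. Call $i\in A$ \emph{active} if $|A_{<i}|\ge\aleph_2$. If $i$ is not active, all $W_{i,\sigma}$ have size at most $\aleph_1$. If $i$ is active, put
\[
T_i=\{\sigma\in L(A):|W_{i,\sigma}|\ge\aleph_2\}.
\]
By (3), $T_i$ contains exactly one of $\sigma,\neg\sigma$, and $|W_{i,\sigma}|=|A_{<i}|$ for $\sigma\in T_i$. By (4), $T_i$ meets every clause, since clauses are countable. So $T_i$ is a diagram. In any extension of $N$, the point $i$ remains active and its diagram includes $T_i$.

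\begin{Lem}\label{endext}
Let $N$ be empty or a model of $\widetilde\psi$, with order $A$. Let $A'$ be a dense order without endpoints that has $A$ as an initial segment. Suppose that for each $i\in A'$ with $|A'_{<i}|\ge\aleph_2$ we are given a model $M_i\supseteq A'$ of $\psi^*$, and that $M_i\models T_i$ when $i\in A$. Then $N$ extends to a model of $\widetilde\psi$ with order $A'$, in which the diagram at each active $i$ is true in $M_i$.
\end{Lem}

\begin{proof}
For $i\in A$ we have $A'_{<i}=A_{<i}$, so we can leave all existing sets and frames unchanged. For each new pair $(i,\sigma)$, let $W_{i,\sigma}$ have size $|A'_{<i}|$ if $i$ is active and $M_i\models\sigma$, and size $\aleph_0$ otherwise.

If $i$ is not active, every $W_{i,\sigma}$ has size at most $\aleph_1$. If $i$ is active, every $W_{i,\sigma}$, old or new, has size $|A'_{<i}|$ when $M_i\models\sigma$ and size at most $\aleph_1$ otherwise. Each clause has a member true in $M_i$. So the sizes in (3) and (4) of Definition~\ref{tilde} are always balanced, and Lemma~\ref{gadget} supplies the missing frames.
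\end{proof}

\begin{Thm}\label{tildethm}
The sentence $\widetilde\psi$ is complete and model complete. If $\psi$ has a model of size $\aleph_2$, then $\Spec(\widetilde\psi)=\Spec(\psi)$ and $\MM(\widetilde\psi)=\MM(\psi)\setminus\{\aleph_1\}$.
\end{Thm}

\begin{proof}
Lemma~\ref{endext}, with $N$ empty and $A'=\mathbb Q$, shows that $\widetilde\psi$ is satisfiable. Let $N,N'$ be countable models. Choose an isomorphism $g$ between their orders. It induces bijections on sentences and on clauses. Extend $g$ by arbitrary bijections $W_{i,\sigma}\to W'_{g(i),g(\sigma)}$. Now $g$ maps each predicate $U_l$ of each frame of $N$ onto that of the corresponding frame of $N'$. By Lemma~\ref{bnf} it extends to each frame. The $Y$-parts are disjoint, so these extensions combine to an isomorphism.

Suppose in addition that $N\subseteq N'$ and $E\subseteq N$ is finite. For each frame whose $Y$-part meets $E$, add to $E$ a finite subframe containing that intersection. Then add the elements of $A$ that index these frames and the sets $W_{i,\sigma}$ meeting $E$. Each of the three choices above can now be made to fix $E$ pointwise, using the map $f$ of Lemma~\ref{bnf} for the last one. So $\widetilde\psi$ is model complete.

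Assume now $\aleph_2\in\Spec(\psi)$. If $M\models\psi^*$ is uncountable, order its universe densely without endpoints and apply Lemma~\ref{endext} with $N$ empty and all $M_i=M$. This gives a model of $\widetilde\psi$ of size $|M|$. Conversely, if $N\models\widetilde\psi$ and $|N|\ge\aleph_3$, then $|A|=|N|$. A linear order in which all $A_{<i}$ have size at most $\aleph_1$ has size at most $\aleph_2$, so some $i$ is active, and $M_{T_i}$ has size $|N|$. Thus the spectra agree.

Let $M\models\psi^*$ be maximal of size $\kappa\ge\aleph_2$. Build $N$ from $M$ as above, choosing the order to have an active point $i$. Suppose $N'\supseteq N$ is a model with order $A'$ and diagram $T_i'$ at $i$. Then $M_{T_i'}$ is an extension of $M$ containing $A'$. So $A'=A$ and $|N'|=\kappa$. By Fact~\ref{basicfacts}(1), $\kappa\in\MM(\widetilde\psi)$.

Finally, let $N\models\widetilde\psi$ have uncountable size $\kappa$, where $\kappa=\aleph_1$ or $\kappa\notin\MM(\psi)$. Let $A'$ be $A$ followed by a copy of $\mathbb Q$. If $\kappa=\aleph_1$, no point of $A'$ is active. Otherwise $|A|=\kappa$. For active $i\in A$, let $M_i$ be an extension of $M_{T_i}$ with infinitely many new elements, and identify $A'\setminus A$ with some of them. For $i\in A'\setminus A$, let $M_i$ be any model of $\psi^*$ with universe $A'$; one exists because the spectra agree. In both cases Lemma~\ref{endext} gives a proper extension of $N$.
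\end{proof}

\begin{Thm}[Main Theorem]\label{main}
For every sentence $\psi$ of $\lomegaone$ with an infinite model there is a complete, model complete sentence $\phi$ of $\lomegaone$ such that
\[
\Spec(\phi)=\Spec(\psi)\qquad\text{and}\qquad\MM(\phi)=\MM(\psi).
\]
\end{Thm}

\begin{proof}
If $\psi$ has no uncountable model, let $\phi$ describe a countably infinite set with every element named. If $\aleph_1\in\MM(\psi)$, take $\phi=\widehat\psi$. In the remaining case $\psi$ has a model of size $\aleph_2$ by Fact~\ref{basicfacts}(1), and we take $\phi=\widetilde\psi$.
\end{proof}

The theorem cannot be extended to countable maximal models. If a complete sentence has an uncountable model, then its countable model embeds elementarily into that model, and so is not maximal.

\section{Maximal models in prescribed cardinalities}\label{prescribed}

By Theorem~\ref{main} we may now work with incomplete sentences. We begin with the alephs of countable index, where the spectrum of maximal models can be chosen freely.

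\begin{Cor}\label{alephs}
Let $X$ be a nonempty countable set of nonzero countable ordinals. There is a complete sentence $\phi$ with
\[
\MM(\phi)=\{\aleph_\alpha:\alpha\in X\}\qquad\text{and}\qquad\Spec(\phi)=\bigcup_{\alpha\in X}[\aleph_0,\aleph_\alpha].
\]
\end{Cor}

\begin{proof}
By induction we define a basic sentence $\psi_\alpha$ that characterizes $\aleph_\alpha$ and has no smaller maximal model. Let $\psi_0$ describe a countably infinite set with every element named by a unary predicate. Let $\psi_{\alpha+1}$ describe a dense order $A$ without endpoints together with a model of $\psi_\alpha$ on each $A_{<i}$. This characterizes $\aleph_{\alpha+1}$, and any smaller model has an end extension. For limit $\alpha$, let $\psi_\alpha$ describe a disjoint union of models of the $\psi_\beta$, $\beta<\alpha$. In a model of size $\aleph_\beta<\aleph_\alpha$, the component for $\beta+1$ can be extended.

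Apply Theorem~\ref{main} to the disjunction of the $\psi_\alpha$ for $\alpha\in X$, with $0$-ary predicates recording which disjunct is in force.
\end{proof}

For $X=\omega\setminus\{0\}$ we obtain a complete sentence with a model in each $\aleph_n$ and none in $\aleph_\omega$. Sinapova and Souldatos \cite{SS} asked for a complete sentence with such a right-open spectrum.

In general there are two restrictions on $\MM(\psi)$, one combinatorial and one of definability. The class in (1) below goes back to Mycielski \cite{Myc} and Mr\'owka \cite{Mro}; see \cite{Lip} for its connection with infinitary compactness.

\begin{Def}
\begin{enumerate}
\item $\Mr$ is the class of uncountable cardinals $\kappa$ such that the product space $\omega^\kappa$, with $\omega$ discrete, has a closed discrete subset of size $\kappa$.
\item A class $S$ of uncountable cardinals is $\Sigma^1_2$ if there are relational vocabularies $\tau_0\subseteq\tau_1$ and a $\tau_1$-sentence $\theta$ of $\lomegaone$ such that, for uncountable $\kappa$, we have $\kappa\in S$ if and only if some $\tau_0$-structure of size $\kappa$ has no expansion to a model of $\theta$.
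\end{enumerate}
\end{Def}

Thus (2) is second order definability by a formula $\exists\bar P\,\forall\bar Q\,\neg\theta$. These classes are closed under finite intersections. They include the uncountable part of any spectrum and of its complement.

\begin{Lem}\label{mrowka}
We have $\MM(\psi)\subseteq\Mr$ for every $\psi$. There is a basic sentence $\mu$ with models in all infinite cardinalities such that $\MM(\mu)=\Mr$.
\end{Lem}

\begin{proof}
Let $M$ be a maximal model of $\psi^*$ of uncountable size $\kappa$, and let $x$ be a new constant. Let $I$ consist of the sentences of $L(M\cup\{x\})$ and the clauses of kind (3), each with a fixed enumeration. Then $|I|=\kappa$. For $a\in M$ define $p_a\in\omega^I$ by interpreting $x$ as $a$: on a sentence $p_a$ gives the truth value, and on a clause it gives the index of the first true member. The coordinate $x=a$ isolates $p_a$, so the $p_a$ form a discrete set of size $\kappa$.

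Suppose $p$ is in the closure of this set but not in the set. Then $p(x=a)=0$ for all $a$. Let $T=\{\sigma:p(\sigma)=1\}$. On any finite set of coordinates $p$ agrees with some $p_a$. It follows that $T$ contains the sentences of $L(M)$ true in $M$, contains exactly one of $\sigma,\neg\sigma$, and meets all clauses of kinds (1) and (2). It meets a clause $c$ of kind (3) in the member with index $p(c)$. So $T$ is a diagram and $M_T$ properly extends $M$, a contradiction. Hence $\kappa\in\Mr$.

Let $\mu$ be the basic form of $\forall x\forall y\bigvee_n R_n(x,y)$, for a fragment containing all first order formulas. Let $\{p_\xi:\xi<\kappa\}$ list a closed discrete subset of $\omega^\kappa$ without repetition. Define a model on $\kappa$ by letting $R_n(\xi,\eta)$ hold when $p_\xi(\eta)=n$. A new element $x$ of an extension would determine $p\in\omega^\kappa$ by $R_{p(\eta)}(x,\eta)$. By elementarity, each basic neighborhood of $p$ would contain infinitely many $p_\xi$. This is impossible, so the model is maximal.
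\end{proof}

\begin{Thm}\label{classify}
For a class $S$ of uncountable cardinals the following are equivalent.
\begin{enumerate}
\item $S=\MM(\psi)$ for some sentence $\psi$ of $\lomegaone$.
\item $S=\MM(\phi)$ for some complete sentence $\phi$ with arbitrarily large models.
\item $S$ is $\Sigma^1_2$ and $S\subseteq\Mr$.
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (2) implies (1). Assume (1), with $\psi$ basic in the vocabulary $\tau_0$. Then $S\subseteq\Mr$ by Lemma~\ref{mrowka}. Let $\theta$ say: either the $\tau_0$-structure fails $\psi$, or a given relation is the graph of a non-surjective embedding of it into a second model of $\psi$ on the same universe. By the L\"owenheim--Skolem theorem, an infinite $\tau_0$-structure has no expansion to a model of $\theta$ exactly when it is a maximal model of $\psi$. This proves (3).

Assume (3), witnessed by $\tau_0$ and $\theta$. We may take $\theta$ basic. Let $\psi$ describe a disjoint union $A\cup Z$ as follows. The set $A$ is infinite, and carries a $\tau_0$-structure and, in a disjoint vocabulary, a model of $\mu$. The set $Z$ may be empty. Each $z\in Z$ indexes an expansion of the $\tau_0$-structure on $A$ to a model of $\theta$, by means of an extra argument place. This sentence is basic and has arbitrarily large models.

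Whenever the $\tau_0$-structure on $A$ has an expansion to a model of $\theta$, we can add a new element to $Z$. So in a maximal model there is no such expansion and $Z$ is empty. Hence $\MM(\psi)\subseteq S$. Conversely, let $\kappa\in S$. On a set $A$ of size $\kappa$ put a maximal model of $\mu$ and a $\tau_0$-structure with no expansion to a model of $\theta$, and let $Z=\emptyset$. An extension cannot enlarge $A$, and therefore cannot enlarge $Z$. So $\MM(\psi)=S$, and Theorem~\ref{main} gives (2).
\end{proof}

\begin{Rem}
One can also define maximality by substructure for a sentence that is not basic. The resulting class of uncountable cardinals still satisfies (3), by the same argument. So this convention yields no further classes.
\end{Rem}

To apply the theorem we need to know some members of $\Mr$. The following facts are classical. Case (1) is due to Mycielski \cite{Myc}, and the argument for case (2) is also used in \cite{BSh2}. We include a short proof.

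\begin{Fact}\label{members}
No weakly compact cardinal, and no cardinal at or above a measurable, is in $\Mr$. An uncountable $\kappa$ with no measurable cardinal $\le\kappa$ is in $\Mr$ in each of these cases:
\begin{enumerate}
\item there is no weakly inaccessible cardinal $\le\kappa$;
\item $\kappa=2^\nu$ for some $\nu$;
\item $\kappa$ is a strong limit cardinal that is not weakly compact.
\end{enumerate}
\end{Fact}

\begin{proof}
A structure of weakly compact size has a proper $\lomegaone$-elementary extension by infinitary compactness. A structure of size at least a measurable has one by a countably complete ultrapower. So the first statement follows from Lemma~\ref{mrowka}.

For the rest, let $\vartheta$ be large and take $X\prec H(\vartheta)$ of size $\kappa$ that includes $\kappa+1$, and includes $H(\nu^+)$ whenever $2^\nu\le\kappa$. Expand $(X,\in)$ by a bijection of $X$ with $\kappa$ and by names for the natural numbers. By Lemma~\ref{mrowka} it suffices to rule out a proper elementary extension in which $\omega$ gains no new member.

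In such an extension $\kappa$ gains a member. Let $\lambda$ be the least ordinal that does, and let $c$ be a new member of $\lambda$. Then $\omega<\lambda\le\kappa$, and $c$ lies above all ordinals less than $\lambda$. A cofinal map into $\lambda$ from a smaller ordinal would bound $c$ by an old ordinal. If $\lambda=\nu^+$, an injection of $c$ into $\nu$ would restrict to one of $\lambda$ into $\nu$. So $\lambda$ is weakly inaccessible, which settles (1).

If $2^\lambda\le\kappa$, then $\{B\subseteq\lambda:c\in B\}$ is a countably complete nonprincipal ultrafilter, contrary to hypothesis. So $2^\lambda>\kappa$. In case (2) this gives $\nu<\lambda$. By extensionality $\mathcal P(\nu)$ gains no member, and hence neither does $\kappa$, a contradiction. In case (3) it gives $\lambda=\kappa$. Then $\kappa$ is inaccessible and $X$ contains a $\kappa$-Aronszajn tree. The old levels gain no members, so a node on level $c$ determines a cofinal branch, again a contradiction.
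\end{proof}

The next corollary gives the largest possible spectra of maximal models.

\begin{Cor}\label{largest}
\begin{enumerate}
\item There is a complete sentence that has maximal models in exactly the cardinals of $\Mr$, that is, in every uncountable cardinal in which any sentence has one. Under GCH these are exactly the uncountable cardinals that are not weakly compact and lie below the first measurable, if there is one.
\item For each uncountable characterizable $\lambda$ there is a complete sentence that characterizes $\lambda$ and has maximal models in exactly the cardinals of $\Mr$ that are at most $\lambda$.
\end{enumerate}
\end{Cor}

\begin{proof}
For (1), apply Theorem~\ref{main} to $\mu$ and use Fact~\ref{members}. For (2), apply it to the conjunction, in disjoint vocabularies, of $\mu$ and a sentence characterizing $\lambda$.
\end{proof}

Part (1) sharpens the theorem of \cite{BSh2} from a cofinal set of cardinals to all possible ones. In part (2), every uncountable characterizable $\kappa\le\lambda$ belongs to $\Mr$, by Fact~\ref{basicfacts}(1) and Lemma~\ref{mrowka}. Taking $\lambda$ to be $\kappa^+$, $\kappa^\omega$ or $2^\kappa$ gives complete sentences with maximal models in $\kappa$ and $\lambda$ and no larger models, as in \cite{BS}, but for every uncountable characterizable $\kappa$.

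Baldwin and Souldatos asked whether the sizes of maximal models can reach $\beth_{\omega_1}$ and still be bounded below the first measurable. They also asked whether the existence of an uncountable maximal model is absolute. The answers are yes and no, respectively, even for complete sentences.

\begin{Cor}\label{answers}
\begin{enumerate}
\item There is a complete sentence $\phi$ with $\MM(\phi)=\{\beth_{\omega_1}\}$.
\item There is a single complete sentence that, provably in ZFC, has arbitrarily large models, and has a maximal model if and only if $2^{\aleph_0}=\aleph_2$.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) We have $\beth_{\omega_1}\in\Mr$ by Fact~\ref{members}(3). Consider an extensional relation $\in$ with a rank function into a linear order, such that members have lower rank. Require that the order be an uncountable well-order with countable proper initial segments. Require also that every set of elements of rank less than $\alpha$ be the set of members of an element of rank at most $\alpha$. Countability of the segments is witnessed by functions, and the other conditions are universal second order. They describe $V_{\omega_1}$ up to isomorphism, and $|V_{\omega_1}|=\beth_{\omega_1}$. So $\{\beth_{\omega_1}\}$ is $\Sigma^1_2$, and Theorem~\ref{classify} applies.

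(2) The class $\{\aleph_2\}$ is $\Sigma^1_2$, being $\Spec(\psi_2)\setminus\Spec(\psi_1)$ for the sentences in the proof of Corollary~\ref{alephs}. So is $\{2^{\aleph_0}\}$: require that countably many unary predicates separate points and realize every pattern. Their intersection $S$ is contained in $\Mr$. Let $\psi$ be the sentence built from $S$ in the proof of Theorem~\ref{classify}, and take $\widetilde\psi$. The construction of $\widetilde\psi$ from $\psi$ is arithmetical, so it gives the same sentence in all transitive models of ZFC. By Theorem~\ref{tildethm}, it has arbitrarily large models and $\MM(\widetilde\psi)=S$.
\end{proof}

\section{Conclusion}

Questions about the sizes of models and of uncountable maximal models have the same answers for complete sentences as for arbitrary ones. For maximal models, Theorem~\ref{classify} also says what those answers are. For the existence spectrum we have only the reduction: we do not determine which cardinals below $\beth_{\omega_1}$ are characterizable.

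One step in the proof is not uniform. The sentences $\widehat\psi$ and $\widetilde\psi$ are computed from $\psi$ in an absolute way, but the choice between them in Theorem~\ref{main} depends on whether $\aleph_1\in\MM(\psi)$.

\begin{question}
Given $\psi$ with an uncountable model, is there a single complete sentence that satisfies Theorem~\ref{main} in all forcing extensions?
\end{question}

Our construction preserves extendibility but makes no attempt to preserve amalgamation.

\begin{question}
Is the amalgamation spectrum of each sentence of $\lomegaone$, restricted to uncountable cardinals, also that of a complete sentence?
\end{question}

Nor does it control the number of models. In particular, it does not address the question from \cite{BKL,BS} of whether a complete sentence can characterize an uncountable $\kappa$ and have fewer than $2^\kappa$ models of that size.

Finally, we note how the method differs from that of \cite{BSh1,BSh2}. There the obstruction to extending a model is carried by a definable Boolean algebra, which must be made free enough for the sentence to be complete. Here the obstruction is not definable at all. Arbitrary finite configurations may occur inside dominated sets, and this gives completeness. Lemma~\ref{dichotomy} keeps those configurations from affecting the model that the free triples describe.

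\begin{thebibliography}{99}

\bibitem{BFKL} J. T. Baldwin, S. D. Friedman, M. Koerwien and M. C. Laskowski, \emph{Three red herrings around Vaught's conjecture}, Trans. Amer. Math. Soc. 368 (2016), 3673--3694.

\bibitem{BKL} J. T. Baldwin, M. Koerwien and M. C. Laskowski, \emph{Disjoint amalgamation in locally finite AEC}, J. Symbolic Logic 82 (2017), 98--119.

\bibitem{BKS} J. T. Baldwin, M. Koerwien and I. Souldatos, \emph{The joint embedding property and maximal models}, Arch. Math. Logic 55 (2016), 545--565.

\bibitem{BSh1} J. T. Baldwin and S. Shelah, \emph{Hanf numbers for extendibility and related phenomena}, arXiv:2111.01704.

\bibitem{BSh2} J. T. Baldwin and S. Shelah, \emph{Maximal models up to the first measurable in ZFC}, arXiv:2111.01709.

\bibitem{BS} J. T. Baldwin and I. Souldatos, \emph{Complete $\lomegaone$-sentences with maximal models in multiple cardinalities}, arXiv:1508.06620.

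\bibitem{Hjorth} G. Hjorth, \emph{Knight's model, its automorphism group, and characterizing the uncountable cardinals}, J. Math. Log. 2 (2002), 113--144.

\bibitem{Knight} J. F. Knight, \emph{A complete $L_{\omega_1\omega}$-sentence characterizing $\aleph_1$}, J. Symbolic Logic 42 (1977), 59--62.

\bibitem{Kur} K. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. 38 (1951), 14--17.

\bibitem{LSh} M. C. Laskowski and S. Shelah, \emph{On the existence of atomic models}, J. Symbolic Logic 58 (1993), 1189--1194.

\bibitem{Lip} P. Lipparini, \emph{Compactness of powers of $\omega$}, arXiv:1302.4763.

\bibitem{Mro} S. Mr\'owka, \emph{Some strengthenings of the Ulam nonmeasurability condition}, Proc. Amer. Math. Soc. 25 (1970), 704--711.

\bibitem{Myc} J. Mycielski, \emph{$\alpha$-incompactness of $N^\alpha$}, Bull. Acad. Polon. Sci. 12 (1964), 437--438.

\bibitem{SS} D. Sinapova and I. Souldatos, \emph{Kurepa trees and spectra of $\lomegaone$-sentences}, arXiv:1705.05821.

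\bibitem{Soul1} I. Souldatos, \emph{Notes on cardinals that are characterizable by a complete (Scott) sentence}, Notre Dame J. Formal Logic 55 (2014), 533--551; arXiv:1007.2426.

\bibitem{Soul2} I. Souldatos, \emph{Characterizing the powerset by a complete (Scott) sentence}, arXiv:1205.3522.

\end{thebibliography}

\end{document}
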